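# Arbitrarily efficient Penrose processes in rotating regular black holes without exotic exterior matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the energy conditions limit the efficiency of the Penrose process in a rotating regular black hole. For Kerr-like geometries specified by a mass function they do: no decay can beat the extremal Kerr value 0.207 unless there is negative energy density outside the horizon. In general they do not. For every spin $M/\sqrt2<a<M$ we construct smooth, asymptotically flat black holes which obey the dominant and strong energy conditions on and outside the horizon. They contain arbitrarily little exterior matter and are arbitrarily close to Kerr outside one thin ring. A neutral particle dropped from rest at infinity decays once into two photons, of which one is captured and the other escapes. The efficiency comes arbitrarily close to an explicit function $\eta_*(a)$. This function equals 3.1 at $a=0.9M$ and 78 at $a=0.998M$, and it diverges as $a\to M$.

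## I. Introduction

Around a rotating black hole there is a region, the ergo-region, in which the generator of time translations is spacelike and particles can have negative energy. Penrose and Floyd [1] turned this into a mechanism for extracting energy. A particle breaks up in the ergo-region, the hole absorbs a fragment of negative energy, and the other fragment leaves with more energy than was sent in. In the Kerr geometry, a particle coming from rest at infinity gives a fractional gain of at most

$$\eta_K=\tfrac12(\sqrt2-1)\simeq0.207 \tag{1}$$

in a single decay [2–4].

Larger gains are known in modified settings. They arise with charged particles in magnetic fields [5], with collisions [6, 7], in higher dimensions [8], and near rotating wormholes [9]. Zaslavskii has analysed neutral decays in general axisymmetric metrics [10] and has given no-go results for unbounded gains from collisions near a fixed black hole [11]. The process has also been studied recently in horizonless boson stars [12]. Herdeiro and Radu [13] conjectured that the linear velocity of a four-dimensional horizon never exceeds that of light. For decays at the horizon this would imply the bound (1).

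Regular black holes, in which the singularity is replaced by a core of finite curvature, are a natural testing ground for this bound. Toshmatov *et al.* [14] found a lower efficiency than for Kerr in one such geometry, while Patel *et al.* [15] found a higher one in certain conformally rescaled geometries. Kar, Dey and Kar [16] showed that the rotating Neves–Saa family [17] respects (1). They also constructed a regular black hole whose maximum efficiency is much larger. That geometry has zero ADM mass and violates all the standard energy conditions outside its horizon. Moreover, its optimal trajectory cannot start from rest at infinity.

These results suggest that a large efficiency requires exotic matter. We show that this is true for the class of metrics used in [16], and false in general. Our main result is a family of regular black holes of positive mass, obeying all the standard energy conditions in the exterior, in which one neutral decay has arbitrarily large efficiency. All three trajectories are followed to their ends, at infinity or through the horizon. To our knowledge, no four-dimensional example of this kind was known.

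Section II describes the geometries and the energy conditions, and Section III the kinematics of a decay. Section IV treats arbitrary mass functions. Section V contains the new black holes and the proof of the main result, and Section VI discusses its scope. We use the signature $(-,+,+,+)$ and units $G=c=1$, and we take $a>0$.

## II. Rotating regular black holes and the energy conditions

The rotating geometries of [16–18] have the Gürses–Gürsey form [19]

$$\mathbf g_m=-(e^0)^2+(e^1)^2+(e^2)^2+(e^3)^2, \tag{2}$$

with

$$e^0=\sqrt{\frac\Delta\Sigma}\,(dt-a\sin^2\!\theta\,d\phi),\quad e^1=\sqrt{\frac\Sigma\Delta}\,dr,\quad e^2=\sqrt\Sigma\,d\theta,\quad e^3=\frac{\sin\theta}{\sqrt\Sigma}\big[(r^2+a^2)d\phi-a\,dt\big].$$

Here $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2m(r)r+a^2$. The event horizon is at the largest zero $r_h$ of $\Delta$. We call (2) the *mass-function class*.

Write $h=(e^0)^2-(e^1)^2$ and $h_\perp=(e^2)^2+(e^3)^2$. The Einstein tensor of (2) is [20]

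$$G=\alpha_0h+\beta_0h_\perp,\qquad \alpha_0=\frac{2r^2m'}{\Sigma^2},\qquad \beta_0=-\frac{2a^2\cos^2\!\theta\,m'+r\Sigma m''}{\Sigma^2}. \tag{3}$$

As in [16], the matter is defined by $8\pi T=G$. The energy density in this frame therefore has the sign of $m'$.

We need a quantitative form of the energy conditions. Let $Q$ be a symmetric tensor given in an orthonormal frame, and let $\bar Q$ be its trace reverse. Define

$$\Phi(Q)=\min_{k,l}\ \min\{\bar Q(k,l),\,Q(k,k)\},\qquad k=(1,\mathbf n),\ \ l=(1,\mathbf n'),\ \ |\mathbf n|,|\mathbf n'|\le1. \tag{4}$$

The dominant and strong energy conditions both hold if and only if $\Phi(\mathrm{Ric})\ge0$. They imply the weak and null conditions. We say that they hold *strictly* if $\Phi(\mathrm{Ric})>0$.

Since $\Phi$ is a minimum of linear functions,

$$\Phi(Q+Q')\ge\Phi(Q)+\Phi(Q'),\qquad \Phi(\tau Q)=\tau\Phi(Q)\ \ (\tau\ge0),\qquad \Phi(Q)\ge-C|Q|. \tag{5}$$

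The identity matrix $I$ has $\bar I=\mathrm{diag}(2,0,0,0)$. It is the Ricci tensor of dust, and $\Phi(I)=1$.

## III. Energy extraction in a single decay

Let a particle of mass $\mu>0$ and energy $E_0>0$ break up, and let the escaping products have total energy $E_2$. The efficiency is $\eta=E_2/E_0-1$. The following bound is essentially that of [2, 3].

**Lemma 1.** *If $\eta>0$, then at the decay point*

$$4\eta(1+\eta)E_0^2\le\mu^2g_{tt}. \tag{6}$$

*Proof.* Let $U$ be the parent's four-velocity. Write $\partial_t=(E_0/\mu)U+\xi$ with $\xi\perp U$, so that $|\xi|^2=g_{tt}+E_0^2/\mu^2$.

In the parent's frame, let the escaping products have energy $k_0$ and momentum $\mathbf k$. Their four-momentum and that of the remaining products are both future-directed and causal. Hence $|\mathbf k|\le\min(k_0,\mu-k_0)$, and

$$E_2\le(E_0/\mu)k_0+|\xi|\min(k_0,\mu-k_0).$$

If $g_{tt}\le0$, this is at most $E_0$. Otherwise it is largest at $k_0=\mu/2$, which gives $2E_2\le E_0+(E_0^2+\mu^2g_{tt})^{1/2}$. This is (6). ∎

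Outside the horizon and off the axis, all our metrics can be written as

$$ds^2=-e^{2\nu}dt^2+e^{2\psi}(d\phi-\omega\,dt)^2+e^{2\gamma}(dx^2+dy^2), \tag{7}$$

and they are symmetric under reflection in the equator. In the locally non-rotating frame (LNRF), an equatorial particle with energy $E$, angular momentum $L$ and mass $\mu$ has momentum $(X,P,0,Y)$, where

$$X=e^{-\nu}(E-\omega L),\qquad Y=e^{-\psi}L,\qquad P^2=X^2-Y^2-\mu^2. \tag{8}$$

For the metric (2) one has $P^2=r^2V/\Delta$, with the usual radial function

$$V=E^2-\mu^2+\frac{2m\mu^2}{r}+\frac{a^2(E^2-\mu^2)-L^2}{r^2}+\frac{2m(L-aE)^2}{r^3}. \tag{9}$$

The equatorial ergo-region is $0<\Delta<a^2$. For a photon there, (9) factorises as

$$r^4V=(a^2-\Delta)(b_+E-L)(b_-E-L),\qquad b_\pm(r)=a+\frac{r^2}{a\pm\sqrt\Delta}. \tag{10}$$

Comparison with (8) gives $1/b_\pm=\omega\pm e^{\nu-\psi}$. Every future-directed causal momentum therefore satisfies $b_\pm E-L\ge0$. Conversely, if both of these quantities are positive, then $X>|Y|$.

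## IV. Energy extraction efficiency in the mass-function class

For the metric (2), everywhere outside the horizon,

$$g_{tt}=\frac{a^2\sin^2\theta-\Delta}{\Sigma}\le\frac{a^2}{r_h^2}.$$

Let $m_-=m(r_h)-\inf_{r\ge r_h}m(r)$. By (3), $m_->0$ requires negative energy density outside the horizon.

Suppose that $r_h<a$. Then $\Delta(a)>0$, which says that $m(a)<a$. Since $m(r_h)=(r_h^2+a^2)/2r_h$, it follows that $m_->(a-r_h)^2/2r_h$. In all cases, then, $a/r_h\le1+\sqrt{2m_-/r_h}$. Lemma 1 now gives the following.

**Proposition 2.** *In any black hole of the form (2), every decay outside the horizon of a parent with $E_0\ge\mu$ satisfies*

$$4\eta(1+\eta)\le\Big(1+\sqrt{2m_-/r_h}\Big)^2. \tag{11}$$

*In particular, $\eta\le\eta_K$ if the weak energy condition holds outside the horizon.*

This extends the argument of [16], which was made for equatorial decays at an extremal horizon. The Neves–Saa mass functions increase, so they have $m_-=0$. The mass function of the new geometry in [16] falls to zero at infinity, and (11) shows that some such fall is necessary for its enhanced efficiency.

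## V. A new family of rotating regular black holes and its efficiency

We now leave the mass-function class, and we set $M=1$. In Kerr, the horizon is at $r_+=1+\sqrt{1-a^2}$. Two further Kerr quantities will appear [2]:

$$r_p=2+2\cos\big[\tfrac23\arccos(-a)\big],\qquad \ell=2\big(1+\sqrt{1+a}\big).$$

The first is the radius of the prograde photon orbit. The second is the largest retrograde angular momentum, per unit mass, with which a particle from rest at infinity is captured. Define

$$\eta_*(a)=\frac{(2-r_p)\,\big(a+\ell+r_p^{3/2}\big)}{r_p^{3/2}\,(r_p-1)}. \tag{12}$$

**Theorem.** *Let $1/\sqrt2<a<1$ and $\eta<\eta_*(a)$. There is a stationary, axisymmetric, asymptotically flat black hole with ADM mass $1$ and angular momentum $a$ that has the following properties.*

1. *Its metric is smooth on $\mathbb R^4$, with bounded curvature invariants.*
2. *The dominant and strong energy conditions hold on and outside the event horizon.*
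3. *A neutral particle falling from rest at infinity can decay into two photons, one crossing the horizon and the other reaching infinity, with efficiency at least $\eta$.*

*The total LNRF energy of the exterior matter can be made arbitrarily small. Outside a ring of arbitrarily small coordinate thickness, the exterior can be made arbitrarily close to Kerr.*

*As $a\to1$,*

$$\eta_*(a)\sim\frac{\sqrt6+\sqrt3}{\sqrt{1-a}}\longrightarrow\infty. \tag{13}$$

We first construct a background which obeys the energy conditions strictly, and show that a ring can be inserted in it. We then choose the three trajectories and join them at a decay point.

### A. A background obeying the energy conditions strictly

Every metric (2) saturates the null energy condition along its principal null directions, which leaves no room for a perturbation. We remove this degeneracy from the rotating Fan–Wang geometry [21] by a conformal factor. Let

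$$\mathbf g_0=f^{-2}\mathbf g_m,\qquad m=\chi_0(r)\frac{r^3}{(r+g)^3},\qquad f=1+\frac{\lambda\,\chi_0(r)}{r^3}. \tag{14}$$

Here $g,\lambda>0$, and $\chi_0$ is a smooth cutoff that rises from $0$ for $r\le1/4$ to $1$ for $r\ge1/2$.

In Kerr–Schild coordinates, $\mathbf g_m$ is the flat metric plus a term proportional to $m$, and this term is smooth away from the disc $r=0$. Near that disc $m=0$ and $f=1$. Thus $\mathbf g_0$ is smooth on $\mathbb R^4$, with a Minkowski core. Its ADM mass is $1$ and its angular momentum is $a$.

On $r\ge1$ we have $0\le1-m\le3g/r$ and $0\le m'\le3g/r^2$. For small $g$, the horizon is therefore a simple zero $r_h>1$ of $\Delta$, close to $r_+$, and $\Delta'>0$ for $r\ge r_h$.

**Lemma 3.** *If $g$ is small, and $\lambda$ is small enough depending on $g$, then $\mathbf g_0$ obeys the dominant and strong energy conditions strictly for $r>r_h$.*

*Proof.* Take $g\le1/7$ and $r>r_h$. Then $s=-rm''/m'=2(r-g)/(r+g)$ lies in $[3/2,2)$, and $2a^2\cos^2\theta\le\Sigma$. From (3),

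$$\beta_0\ge\frac{(s-1)m'}{\Sigma}\ge\frac{3g}{64r^4},\qquad \alpha_0-\beta_0=\frac{(2-s)m'}{\Sigma}\ge\frac{3g^2}{16r^5}. \tag{15}$$

With derivatives taken in $\mathbf g_m$, the Einstein tensor of $\mathbf g_0$ is

$$G_0=G+\frac2f\nabla\nabla f+\Big(\frac{3|\nabla f|^2}{f^2}-\frac{2\Box f}{f}\Big)\mathbf g_m.$$

Put $F=\Delta/\Sigma$. Then $\nabla\nabla f=f''F(e^1)^2+f'\nabla\nabla r$. The Hessian of $r$ is half the Lie derivative of $\mathbf g_m$ along $F\partial_r$, which gives

$$\nabla\nabla r=-\frac{\partial_rF}{2}\,h+\frac{r\Delta}{\Sigma^2}\,h_\perp+\frac{2a\sin\theta\sqrt\Delta}{\Sigma^2}\big(r\,e^0e^3+a\cos\theta\,e^1e^2\big).$$

Products of one-forms are symmetrised. Consequently

$$G_0=\alpha h+\beta h_\perp+A(e^1)^2+B,\qquad A=\frac{24\lambda\Delta}{fr^5\Sigma}>0.$$

Here $\alpha-\alpha_0$, $\beta-\beta_0$ and $A$ are all $O(\lambda r^{-5})$, uniformly in the exterior. The tensor $B$ has only $03$ and $12$ components, and

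$$\kappa:=|B_{03}|+|B_{12}|\le\frac{12\lambda a\sqrt\Delta}{fr^3\Sigma^2},\qquad\text{so}\qquad \frac{\kappa^2}{A}\le\frac{6\lambda}{r^5}.$$

By (15), for small $\lambda$ we have throughout the exterior

$$\beta>A/2,\qquad \alpha-\beta-A>\kappa^2/A. \tag{16}$$

Take $k,l$ as in (4), and let $\mathbf n_\perp=(n_2,n_3)$. The quantity $z=1-n_1n_1'$ satisfies $z\ge\frac12(|\mathbf n_\perp|^2+|\mathbf n'_\perp|^2)$. Hence $|h_\perp(k,l)|\le z$ and $|B(k,l)|\le2\kappa\sqrt z$, so that

$$G_0(k,l)\ge(\alpha-\beta-A)z-2\kappa\sqrt z+A.$$

The Ricci tensor of $\mathbf g_0$ is $(\beta+\frac A2)h+(\alpha-\frac A2)h_\perp+A(e^1)^2+B$. Using $1-n_1^2\ge|\mathbf n_\perp|^2$ and $\beta>A/2$, we find

$$\mathrm{Ric}_0(k,k)\ge(\alpha+\beta-A)|\mathbf n_\perp|^2-2\kappa|\mathbf n_\perp|+A.$$

By (16), both quadratics have negative discriminant and are therefore positive. ∎

The non-strict conditions hold on the horizon by continuity.

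The frame components of $G_0$ are $O((g+\lambda)r^{-4})$. The LNRF moves relative to the frame (2) with speed $a\sin\theta\sqrt\Delta/(r^2+a^2)\le1/\sqrt2$. Also, $r^{-4}$ is integrable with respect to proper volume on the exterior. The total LNRF energy of the exterior matter is thus $O(g+\lambda)$.

### B. Inserting a ring

Given a metric (7) and a function $u(x,y)\ge0$, consider

$$d\hat s^2=-e^{2\nu-2u}dt^2+e^{2u}\big[e^{2\psi}(d\phi-\omega\,dt)^2+e^{2\gamma}(dx^2+dy^2)\big]. \tag{17}$$

In the weak-field limit, $-u$ is an additional Newtonian potential. We want it to be very deep on one circle, while the mass producing it stays small.

We use the profile $\ln\ln(1/\varrho)$, the standard example of an unbounded function with square-integrable gradient in the plane. Profiles of this type underlie the "drawstrings" of Riemannian geometry [22, 23], which shorten a curve drastically while almost preserving a lower bound on scalar curvature. Here the circle is lengthened instead, and the whole Lorentzian Einstein tensor must be controlled.

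**Lemma 4.** *Suppose that (7) is smooth and obeys the energy conditions strictly near $x=y=0$. Let $\varrho^2=x^2+y^2$. For any $w,\zeta>0$ there is a smooth function $u\ge0$ of $\varrho^2$, supported in $\varrho<\zeta$ and with $u(0)\ge w$, such that (17) obeys the energy conditions strictly there. The LNRF energy of the matter in the modified region is less than $\zeta$.*

*Proof.* Let $\nabla$ and $K$ be the connection and Gauss curvature of $e^{2\gamma}(dx^2+dy^2)$, and let $i,j\in\{1,2\}$ be orthonormal indices. Put $\sigma=\nu+\psi$ and $W=e^{\psi-\nu}\nabla\omega$. The non-zero LNRF components of the Ricci tensor of (7) are

$$\begin{aligned}
R_{00}&=\nabla^2\nu+\nabla\nu\cdot\nabla\sigma-\tfrac12|W|^2,\\
R_{33}&=-\nabla^2\psi-\nabla\psi\cdot\nabla\sigma-\tfrac12|W|^2,\\
R_{03}&=\tfrac12e^{-2\psi}\nabla\cdot(e^{2\psi}W),\\
R_{ij}&=K\delta_{ij}-\nabla_i\nabla_j\sigma-\nu_i\nu_j-\psi_i\psi_j+\tfrac12W_iW_j.
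\end{aligned}$$

The replacement $(\nu,\psi,\gamma)\to(\nu-u,\psi+u,\gamma+u)$ leaves $\sigma$ unchanged. In the LNRF of (17) it gives

$$e^{2u}\,\widehat{\mathrm{Ric}}=\mathrm{Ric}-(\nabla^2u)\,I+\mathcal E, \tag{18}$$

where

$$\begin{aligned}
\mathcal E_{00}=\mathcal E_{33}&=-\nabla u\cdot\nabla\sigma-\tfrac12(e^{4u}-1)|W|^2,\\
\mathcal E_{03}&=(e^{2u}-1)R_{03}+2e^{2u}\,W\cdot\nabla u,\\
\mathcal E_{ij}&=2(u_i\nu_j+u_j\nu_i)-\delta_{ij}\nabla u\cdot\nabla\sigma-2u_iu_j+\tfrac12(e^{4u}-1)W_iW_j.
\end{aligned}$$

Thus second derivatives of $u$ enter only through a dust term. Fix a small closed disc on which $\Phi(\mathrm{Ric})\ge\Phi_0>0$. On this disc,

$$|\mathcal E|\le C\big(|\nabla u|^2+e^{2u}|\nabla u|+e^{4u}-1\big). \tag{19}$$

Here and below, $C$ and $c_0$ denote positive constants that depend only on the background and the disc.

Take $d\le1/4$, smaller than both $\zeta$ and the radius of the disc. For $0<\delta\le d$ and $0<\varepsilon\le1/4$, set

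$$u=\varepsilon\,\chi(\varrho)\ln S,\qquad S=-\ln D,\qquad D=\varrho^2+\delta^2. \tag{20}$$

The smooth cutoff $\chi\in[0,1]$ equals $1$ for $\varrho\le d/2$ and $0$ for $\varrho\ge d$. On $\varrho\le d$ we have $S\ge-\ln(2d^2)>2$. Direct differentiation gives

$$Z:=-(\partial_x^2+\partial_y^2)\ln S=\frac{4(\delta^2S+\varrho^2)}{D^2S^2}\ge\frac{4e^S}{S^2},\qquad |\partial\ln S|^2=\frac{4\varrho^2}{D^2S^2}\le Z. \tag{21}$$

*The inner disc, $\varrho\le d/2$.* Here $-\nabla^2u\ge c_0\varepsilon Z$. Moreover $e^{2u}\le S$, and $e^{4u}-1\le4ue^{4u}\le4\varepsilon S^2$. Equations (19) and (21) give

$$|\mathcal E|\le C\big(\varepsilon^2Z+\varepsilon S\sqrt Z+\varepsilon S^2\big)\le C\varepsilon Z\big(\varepsilon+S^2e^{-S/2}+S^4e^{-S}\big).$$

By (5) and (18),

$$\Phi\big(e^{2u}\widehat{\mathrm{Ric}}\big)\ge\Phi_0+\varepsilon Z\Big[c_0-C\big(\varepsilon+S^2e^{-S/2}+S^4e^{-S}\big)\Big].$$

Since $S\ge-\ln(2d^2)$, the bracket is positive for all small $d$ and $\varepsilon$, whatever the value of $\delta\le d$.

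*The annulus, $d/2\le\varrho\le d$.* For fixed $d$, the function $u$ and its first two derivatives are $O(\varepsilon)$, uniformly in $\delta$. Hence $\Phi(e^{2u}\widehat{\mathrm{Ric}})\ge\Phi_0/2$ for small $\varepsilon$.

*The energy.* The spatial volume element is multiplied by $e^{3u}$, and $e^u\le S^{1/4}$. By (18), for small $\varepsilon$ the energy in $\varrho\le d$ is at most

$$C\int_{\varrho\le d}S^{1/4}(1+\varepsilon Z)\,dx\,dy.$$

The first term tends to zero with $d$, uniformly in $\delta$, because $S\le-\ln\varrho^2$. For the second term, $dx\,dy=\pi\,dD$ and (21) give

$$\int_{\varrho\le d} S^{1/4}Z\,dx\,dy\le4\pi\int_{\delta^2}^\infty\frac{\delta^2\,dD}{D^2}+4\pi\int_2^\infty\frac{dS}{S^{7/4}}.$$

This bound is finite and independent of $\delta$.

We may therefore fix $d$, and then $\varepsilon$, so that the energy conditions and the energy bound hold for every $\delta\le d$. Finally, $u(0)=\varepsilon\ln\ln\delta^{-2}$ exceeds $w$ when $\delta$ is small. ∎

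We apply Lemma 4 to $\mathbf g_0$ around an equatorial circle $r=r_0>r_h$. Suitable coordinates are $x=\int_{r_0}^rdr/\sqrt\Delta$ and $y=\theta-\pi/2$, for which $e^{2\gamma}=\Sigma/f^2$. The modification preserves the reflection symmetry and does not touch the horizon, the core or the asymptotic region. The resulting spacetime has properties 1 and 2 of the Theorem. It also has the two stated smallness properties when $g$, $\lambda$ and $\zeta$ are small.

From now on, $X$ and $Y$ denote the quantities (8) computed in $\mathbf g_m$. In the final spacetime they are replaced by $fe^uX$ and $fe^{-u}Y$. Since $f\ge1$ and $u\ge0$, the radial momentum obeys

$$P^2=f^2\big(e^{2u}X^2-e^{-2u}Y^2\big)-\mu^2\ \ge\ \frac{f^2r^2}{\Delta}\,V. \tag{22}$$

Equality holds for photons outside the ring. In particular, the ring creates no turning point where $V>0$.

### C. The three trajectories

We choose the constants of motion in Kerr and then pass to (14) by continuity.

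In Kerr, the function $a+\sqrt\Delta-\sqrt r$ is increasing for $r>r_+$, and its zero is $r_p$. Its value at $r=2$ is $2a-\sqrt2$. Thus $r_p<2$ precisely when $a>1/\sqrt2$. At $r_p$ we have $\sqrt\Delta=\frac12\sqrt{r_p}\,(r_p-1)$, and so

$$b_+=a+r_p^{3/2},\qquad b_--b_+=\frac{r_p^{3/2}(r_p-1)}{2-r_p},\qquad \eta_*=\frac{b_++\ell}{b_--b_+}. \tag{23}$$

Equation (12) shows that $\eta_*>2-r_p$. Increasing $\eta$ if necessary, we may assume that $2-r_p<\eta<\eta_*$.

By (23), we can choose radii $r_p<r_t<r_0<2$ close to $r_p$, and $L_0\in(-\ell,0)$ close to $-\ell$, such that

$$\eta\,\big[b_-(r_0)-b\big]<b-L_0,\qquad b:=b_+(r_t). \tag{24}$$

Assign the following constants to the three particles:

$$(E_0,L_0)=(1,L_0),\qquad (E_2,L_2)=(1+\eta)(1,b),\qquad (E_1,L_1)=(-\eta,\ L_0-L_2). \tag{25}$$

Particle 0 has unit mass, and particles 1 and 2 are photons. Energy and angular momentum are conserved by construction.

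*The parent.* Equation (9) reads

$$r^3V=2m\big[r^2+(L_0-a)^2\big]-L_0^2r.$$

For $m=1$ this quadratic has negative discriminant, because $-\ell<L_0<0$ implies $L_0^2<4|L_0-a|$. The same holds with $m$ replaced by $1-3g$ if $g$ is small. Hence $V>0$ throughout the exterior of (14).

*The escaping photon.* In Kerr,

$$r^3V/E_2^2=r^3+(a^2-b^2)r+2(b-a)^2.$$

This function is convex for $r>0$ and vanishes at $r_t$. Its derivative there is $2r_t^2\,[1-r_t/(a+\sqrt\Delta)^2]$, which is positive because $r_t>r_p$. So $r_t$ is a simple zero, and $V>0$ for $r>r_t$. Since $b<b_-(r_t)<b_-(r_0)$, equation (10) also gives $b<b_+(r_0)$.

As $V\to E_2^2$ at infinity and $m\to1$ in $C^1$ on $r\ge1$, these facts persist for small $g$. The zero moves to a nearby radius $r_t'<r_0$.

*The captured photon.* Inequality (24) says that $L_1/E_1>b_-(r_0)$, and this persists for small $g$. The function $b_-$ increases with $r$ in the ergo-region, because $\Delta'>0$. Since $E_1<0$ and $b_+\le b_-$, both quantities $b_\pm E_1-L_1$ are positive from the horizon to slightly beyond $r_0$. By (10), $V>0$ on that whole range, including $r=r_h$.

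Fix such a $g$, and then fix $\lambda$ as in Lemma 3. Choose the ring around $r_0$ so thin that its closed equatorial section lies in the ergo-region and in $r>\max(r_t',r_p)$, and that $X_i>|Y_i|$ on it for $i=1,2$.

### D. The decay

It remains to conserve radial momentum with a parent of the correct mass. At each equatorial point of the ring, let $k_1$ and $k_2$ be the *ingoing* null momenta with the constants (25). In the LNRF,

$$k_i=fe^uX_i\,(1,-\cos\vartheta_i,0,\sin\vartheta_i),\qquad \sin\vartheta_i=e^{-2u}\,Y_i/X_i,\qquad |\vartheta_i|<\pi/2.$$

Their sum is future-directed and ingoing, with energy $1$ and angular momentum $L_0$. It is timelike, since parallel future-directed null vectors cannot have energies of opposite sign. Its mass $\mu(r)$ is continuous in $r$ and is given by

$$\mu^2=2f^2e^{2u}X_1X_2\,\big[1-\cos(\vartheta_1-\vartheta_2)\big]. \tag{26}$$

At the edge of the ring, $u=0$ and $0<g_{tt}\le2/r-1<2-r_p<\eta$. Lemma 1 then gives $\mu>1$.

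At the centre, $|\vartheta_i|\le\frac\pi2e^{-2u}$, and so (26) gives

$$\mu^2\le\pi^2f^2X_1X_2\,e^{-2w}.$$

The factor $f^2X_1X_2$ at $r_0$ was fixed before the ring was inserted. We can therefore choose $w$ in Lemma 4 so large that $\mu<1$ at the centre.

By the intermediate value theorem, there is a point of the ring at which $\mu=1$. At this point $k_1+k_2$ is the momentum of a unit-mass particle with $E_0=1$, and the decay conserves all four components of momentum. By (22) and Section V C, the three geodesics behave as follows.

- Traced backwards, the parent has no turning point and comes from rest at infinity.
- Photon 1 moves monotonically inward and crosses the horizon with energy $-\eta$.
- Photon 2 moves inward to the simple turning point $r_t'$, which lies outside the ring. It then moves outward, recrosses the ring, and reaches infinity with energy $1+\eta$.

This proves property 3. An escaping product that starts inward and then turns around is familiar from the collisional process [6].

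Finally, as $a\to1$ we have $r_p-1\sim\sqrt{8(1-a)/3}$ and $a+\ell+r_p^{3/2}\to4+2\sqrt2$. Substitution in (12) gives (13), and the Theorem is proved. ∎

### E. Size and optimality of the efficiency

Table I compares (12) with the bound $\frac12(\sqrt{2/r_+}-1)$ that Lemma 1 gives for the Kerr black hole of the same mass and spin.

| $a/M$ | $r_p/M$ | Kerr bound | $\eta_*(a)$ |
|---|---|---|---|
| 0.75 | 1.916 | 0.049 | 0.28 |
| 0.80 | 1.811 | 0.059 | 0.76 |
| 0.90 | 1.558 | 0.090 | 3.10 |
| 0.99 | 1.168 | 0.162 | 27.8 |
| 0.998 | 1.074 | 0.186 | 78 |

*Table I. Values of the closed-form expressions. Every efficiency below $\eta_*$ is reached by a complete process.*

For equatorial processes in a thin ring outside the photon orbit, $\eta_*$ cannot be improved. To see this, allow an arbitrary stationary, axisymmetric metric inside a ring that meets the equator in $r_1<r<r_2$, within the ergo-region. Let the parent break up there into any number of pieces, each of which is captured or escapes in the equatorial plane.

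Captured pieces cross $r_1$, so they satisfy $L\le b_-(r_1)E$. Escaping pieces cross $r_2$, so they satisfy $L\le b_+(r_2)E$. Summing over all the pieces gives

$$L_0\le-\eta\,b_-(r_1)+(1+\eta)\,b_+(r_2).$$

Now let $g,\lambda\to0$ and $r_1,r_2\to r_0$. In this limit a parent with $L_0<-\ell$ is turned back outside the ergo-region. Therefore

$$\eta\le\frac{b_+(r_0)+\ell}{b_-(r_0)-b_+(r_0)}=\frac{2a+\ell\,(2-r_0)}{2r_0\sqrt{\Delta(r_0)}}-\frac12.$$

The right-hand side decreases with $r_0$ and equals $\eta_*$ at $r_0=r_p$.

## VI. Discussion and conclusion

Within the mass-function class, an efficiency above 0.207 requires negative energy density outside the horizon, and (11) gives a lower bound on how much is needed. This accounts for both behaviours found in [16]. Beyond that class, the dominant and strong energy conditions place no bound on the efficiency, even if the exterior matter is arbitrarily light.

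The ring acts as a catalyst. Frame dragging has the same angular velocity inside it as in the background, but the circumference is larger by a factor $e^u$. This raises $g_{tt}$ and lets a decay transfer a large angular momentum between the two photons. The ring absorbs no Killing energy or angular momentum, and the negative-energy photon enters the black hole. The gain therefore comes from the rotation of the hole.

Our horizons are close to those of subextremal Kerr, so they respect the velocity bound proposed in [13]. It follows that a bound on the horizon velocity does not bound the efficiency of the Penrose process. There is also no conflict with [11]. In each of our spacetimes the efficiency is finite by Lemma 1, and it diverges only along the family as $a\to M$.

The result has definite limits. As in [16], the matter is read off from the Einstein equations, and the test particles interact with it only gravitationally. We have not given a Lagrangian for it or examined its stability. The energy conditions are not imposed inside the horizon. The ring is extremely thin and dense, since $\delta^2\le\exp(-e^{w/\varepsilon})$, so we make no astrophysical claim. It remains open whether a specific matter model can realise the effect, and how the best efficiency depends on an upper limit for the density.
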